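\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}\numberwithin{mythm}{section}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myquest}[mythm]{Question}
\newtheorem{myclm}{Claim}

\newcommand{\w}{\omega}
\newcommand{\wstar}{\omega^*}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cut}{\mathcal{C}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Lipschitz retractions onto $C(\wstar)$ and $C(S_\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spaces in the title consist of the continuous functions on the Stone-\v{C}ech remainder $\wstar$ and on its higher analogue $S_\kappa$. The first is isometric to $\ell_\infty/c_0$. Lindenstrauss conjectured in 1964 that every $C(K)$ is an absolute Lipschitz retract.

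We prove that for $\ell_\infty/c_0$ this conjecture is independent of ZFC. Under the Continuum Hypothesis, $\ell_\infty/c_0$ is an absolute Lipschitz retract, and so is $C(K)$ for every compact $F$-space $K$ of weight at most $\cont$. The same holds for $C(S_\kappa)$ whenever $\kappa=\kappa^{<\kappa}$ is uncountable. The proof uses a metric form of the monotone cut operator of Pitz and Suabedissen. In a ccc extension with $\cont=\aleph_2$, by contrast, $\ell_\infty/c_0$ is not even a uniform retract of its bidual.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is concerned with Lipschitz retractions onto the Banach space $C(\wstar)=\ell_\infty/c_0$, where $\wstar=\beta\w\setminus\w$. A metric space $X$ is a \emph{$\lambda$-absolute Lipschitz retract} if every metric space containing $X$ admits a $\lambda$-Lipschitz retraction onto $X$. It is an \emph{absolute Lipschitz retract} if this holds for some $\lambda$. Lindenstrauss conjectured that $C(K)$ has this property for every compact Hausdorff space $K$ \cite[p.\,273]{Lind}. Our starting point is the following pair of positive results.

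\begin{mythm}[Lindenstrauss, 1964 \cite{Lind}; constant due to Kalton, 2007 \cite{Kalton07}]
If $K$ is compact and metrizable, then $C(K)$ is a $2$-absolute Lipschitz retract.
\end{mythm}

\begin{mythm}[Candido, 2026 \cite{Candido}]
\label{candido}
If $K$ is compact and monotonically normal, then $C(K)$ is a $2$-absolute Lipschitz retract.
\end{mythm}

The conjecture is also known for extremally disconnected $K$, where $C(K)$ is injective, and for the spaces of bounded uniformly continuous functions on metric spaces \cite[Ch.\,1]{BL}. None of this reaches $\wstar$. An infinite compact $F$-space contains $\beta\w$, so it is not hereditarily normal, let alone monotonically normal. Moreover, $\ell_\infty/c_0$ has a poor record in extension problems. Amir showed that it is not injective \cite{Amir}, so it is not complemented in its bidual. Kalton showed that the quotient map $\ell_\infty\to\ell_\infty/c_0$ has no uniformly continuous section on the unit ball, and used this to build a Banach space which is not a Lipschitz retract of its bidual \cite{Kalton11}.

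Is $\ell_\infty/c_0$ itself a Lipschitz retract of its bidual? Can anything take the place of monotone normality for $F$-spaces, and does the answer depend on set theory? To our knowledge, neither answer to the first question was known to be consistent.

A substitute for monotone normality can be found in a paper on a different subject. While counting the points of the remainder of $\wstar\setminus\{x\}$, Pitz and Suabedissen \cite{PS} proved that under the Continuum Hypothesis (CH) one can separate all pairs of disjoint open $F_\sigma$-sets of $\wstar$ by clopen sets in a monotone fashion. Their \emph{monotone cut operator} applies only to countably generated data, and an arbitrary point of a superspace of $C(\wstar)$ is not of that kind. We bridge this gap by showing that such a point can be replaced by countably generated data in a Lipschitz manner.

Our main result is that Lindenstrauss's conjecture for $\wstar$ is independent of ZFC. Under CH, the space $\ell_\infty/c_0$ is a $13$-absolute Lipschitz retract (Corollary \ref{mainCH}). In a ccc extension, in which $\cont$ may be $\aleph_2$ or larger, it is not a uniform retract of its bidual (Theorem \ref{mainforcing}).

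The positive half is much more general. It covers $C(K)$ for every compact $F$-space of weight at most $\cont$, and in this generality it is equivalent to CH (Theorem \ref{equivalence}). It also covers the spaces $C(S_\kappa)$ and, under CH, all $1$-separably injective Banach spaces of density at most $\cont$. Apart from the finite spaces, the compact spaces treated here lie outside the scope of Theorem \ref{candido}.

Besides the cut operator, we borrow several tools. The idea of passing from a monotone separation operator to a Lipschitz retraction is the basis of \cite{Candido}. Transfinite extension into such spaces under CH goes back to Lindenstrauss's work on operators with separable domain \cite{Lind2}. Our profiles are the functions of Kat\v{e}tov \cite{Katetov}. Interlaced finite sets of ordinals were used as obstructions by Kalton \cite{Kalton11}; see also Pelant, Holick\'y and Kalenda \cite{PHK}. The forcing is a variant of the familiar poset that adds a chain to $\mathcal P(\w)/\mathrm{fin}$ by finite conditions.

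Section \ref{sec2} collects background. Section \ref{sec3} constructs the cut operator, and Section \ref{sec4} uses it to obtain the retractions. Section \ref{sec5} shows that CH is needed for the class of $F$-spaces, and prepares the forcing argument for $\wstar$ in Section \ref{sec6}. Some remaining problems are listed in Section \ref{sec7}.

\section{\bf Background}
\label{sec2}

Banach spaces are real, compact spaces are Hausdorff, and $\kappa$ is an uncountable regular cardinal. We write $\ell_\infty(K)$ for the space of all bounded real functions on $K$. A compact space is an \emph{$F$-space} if disjoint cozero-sets have disjoint closures. The following facts can be found in \cite{BL,CN,GJ}.

\begin{enumerate}
\item A metric space $X$ is a $\lambda$-absolute Lipschitz retract if and only if every $1$-Lipschitz map from a subset of a metric space $M$ into $X$ has a $\lambda$-Lipschitz extension to $M$.
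\item For infinite compact $K$, the density of $C(K)$ equals the weight of $K$. The bidual $C(K)^{**}$ is $1$-injective, so the canonical embedding of $C(K)$ extends to a norm-one operator $\ell_\infty(K)\to C(K)^{**}$.
\item The remainder $Y^*=\beta Y\setminus Y$ of a $\sigma$-compact locally compact space $Y$ is a compact $F$-space. In particular, $\wstar$ is a compact $F$-space of weight $\cont$.
\item If $\kappa=\kappa^{<\kappa}$, then $S_\kappa$ is the Stone space of the saturated atomless Boolean algebra of cardinality $\kappa$. It has weight $\kappa$, and disjoint open subsets which are unions of fewer than $\kappa$ clopen sets have disjoint closures. Under CH, $S_{\w_1}$ is homeomorphic to $\wstar$.
\end{enumerate}

Our negative results will refute the following weak property of a compact space $K$.
\begin{itemize}
\item[$(*)$] Some uniformly continuous map from the unit ball of $\ell_\infty(K)$ into $C(K)$ fixes every continuous function in that ball.
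\end{itemize}
Property $(*)$ holds if $C(K)$ is an absolute Lipschitz retract. By (2), it also holds if $C(K)$ is a uniform retract of its bidual, or if the unit ball of $C(K)$ is a uniform retract of the unit ball of the bidual.

A \emph{ball system} in a metric space $X$ is a non-empty family of pairs $(x_i,r_i)\in X\times[0,\infty)$ such that $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. Following Aronszajn and Panitchpakdi \cite{AP}, we call $X$ \emph{$\kappa$-hyperconvex} if for every ball system of size less than $\kappa$ there is $c\in X$ with $d(c,x_i)\le r_i$ for all $i$. Such a space is complete: given a Cauchy sequence $(x_n)$, use the radii $r_n=\lim_m d(x_n,x_m)$.

The next lemma is classical (see \cite{AP,Seever}). We include the short proof.

\begin{mylem}
\label{hyper}
If $K$ is a compact $F$-space, then $C(K)$ is $\w_1$-hyperconvex. If $\kappa=\kappa^{<\kappa}$, then $C(S_\kappa)$ is $\kappa$-hyperconvex.
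\end{mylem}

\begin{proof}
In the first case put $\kappa=\w_1$, and in the second $K=S_\kappa$. In both cases, disjoint unions of fewer than $\kappa$ cozero-sets have disjoint closures. Balls in $C(K)$ are order intervals. So it suffices to take non-empty $L,U\subset C(K)$ of size less than $\kappa$ with $l\le u$ for all $l\in L$ and $u\in U$, and to find a continuous function between them.

Let $\varepsilon>0$. After adding a constant, we may assume that all $u\in U$ are non-negative and that all $l\in L$ are at most $N\varepsilon$. For $1\le n\le N$ choose a continuous $g_n\colon K\to[0,1]$ which is $1$ on $\bigcup_{l\in L}\{l>n\varepsilon\}$ and $0$ on $\bigcup_{u\in U}\{u<n\varepsilon\}$. Then $h=\varepsilon(g_1+\dots+g_N)$ satisfies $l-\varepsilon\le h\le u$ for all $l$ and $u$. Now add $h$ to $L$ and $h+\varepsilon$ to $U$, and repeat with $\varepsilon/2$. Continuing in this way produces a Cauchy sequence whose limit is as required.
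\end{proof}

\section{\bf The Cut Lemma}
\label{sec3}

The monotone cut operator of \cite[Section 7]{PS} is built by listing all $\kappa$ separation problems and solving them in turn. At each stage, the earlier solutions impose fewer than $\kappa$ new requirements, and these are absorbed into the current problem. We carry out the same recursion with ball systems in place of pairs of open sets.

The \emph{profile} of a ball system $\{(x_i,r_i)\}$ in $X$ is the function
$$k(x)=\inf_i\,\bigl(d(x,x_i)+r_i\bigr)\qquad(x\in X).$$
A profile is $1$-Lipschitz and satisfies $d(x,y)\le k(x)+k(y)$. Hence $|k(x)-d(x,y)|\le k(y)$ for all $x$ and $y$, and so any two profiles have finite distance $\norm{k-k'}$ in the supremum norm. A profile is \emph{small} if it comes from a ball system of size less than $\kappa$.

A \emph{cut} for $k$ is a point $c\in X$ such that $d(c,x)\le k(x)$ for all $x\in X$. By the triangle inequality, this is equivalent to $d(c,x_i)\le r_i$ for all $i$. Thus $X$ is $\kappa$-hyperconvex precisely when every small profile has a cut.

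\begin{mylem}[Cut Lemma]
\label{cutlemma}
Let $X$ be $\kappa$-hyperconvex, and let $\mathcal K$ be a family of small profiles on $X$ which has density at most $\kappa$. Then there is a map $\cut\colon\mathcal K\to X$ such that $\cut(k)$ is a cut for $k$ and
$$d(\cut(k),\cut(k'))\le\norm{k-k'}\qquad\text{for all }k,k'\in\mathcal K.$$
\end{mylem}

\begin{proof}
Let $\{k_\alpha:\alpha<\kappa\}$ be dense in $\mathcal K$. We choose cuts $c_\alpha$ for $k_\alpha$ by recursion, so that $d(c_\alpha,c_\beta)\le\norm{k_\alpha-k_\beta}$ for all $\beta<\alpha$.

At stage $\alpha$, take a ball system $\{(x_i,r_i)\}$ of size less than $\kappa$ with profile $k_\alpha$, and add to it the pairs $(c_\beta,\norm{k_\alpha-k_\beta})$ for $\beta<\alpha$. The result is again a ball system. Indeed, for $\beta,\gamma<\alpha$ we have
$$d(c_\beta,c_\gamma)\le\norm{k_\beta-k_\gamma}\le\norm{k_\alpha-k_\beta}+\norm{k_\alpha-k_\gamma},$$
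and since $c_\beta$ is a cut for $k_\beta$, we have
$$d(c_\beta,x_i)\le k_\beta(x_i)\le k_\alpha(x_i)+\norm{k_\alpha-k_\beta}\le r_i+\norm{k_\alpha-k_\beta}.$$
The enlarged system has size less than $\kappa$, so its balls have a common point $c_\alpha$.

As $X$ is complete, the map $k_\alpha\mapsto c_\alpha$ extends to a $1$-Lipschitz map $\cut$ on $\mathcal K$. The inequalities $d(\cut(k),x)\le k(x)$ pass to the limit.
\end{proof}

\section{\bf Retractions onto $C(\wstar)$ and $C(S_\kappa)$}
\label{sec4}

All our positive results come from one extension theorem.

\begin{mythm}
\label{extension}
Let $X$ be $\kappa$-hyperconvex, and let $A$ be a non-empty subset of a metric space $M$. Suppose that
\begin{enumerate}
\item[(a)] $\kappa=\kappa^{<\kappa}$ and $A$ has density at most $\kappa$, or
\item[(b)] $M$ has density at most $\kappa$.
\end{enumerate}
Then every $1$-Lipschitz map $f\colon A\to X$ has a $13$-Lipschitz extension to $M$.
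\end{mythm}

The point of (a) is that it places no restriction on $M$. We draw the consequences first and give the proof afterwards.

\begin{mycor}
\label{general}
Assume $\kappa=\kappa^{<\kappa}$. Every $\kappa$-hyperconvex metric space of density at most $\kappa$ is a $13$-absolute Lipschitz retract. In particular, this applies to $C(S_\kappa)$.
\end{mycor}

\begin{proof}
Apply Theorem \ref{extension}(a) to the identity of $X$, and use Lemma \ref{hyper}.
\end{proof}

Since CH is equivalent to $\w_1=\w_1^{<\w_1}$, we obtain the first half of the main result.

\begin{mycor}
\label{mainCH}
\textnormal{[CH].} For every compact $F$-space $K$ of weight at most $\cont$, the space $C(K)$ is a $13$-absolute Lipschitz retract. In particular, $\ell_\infty/c_0$ is an absolute Lipschitz retract, and hence a Lipschitz retract of its bidual. \qed
\end{mycor}

The $\w_1$-hyperconvex Banach spaces are exactly the $1$-separably injective ones, and they include all ultrapowers of $L_1$-preduals along free ultrafilters on $\w$ \cite[Ch.\,2 and 4]{ACCGM}. So under CH, Corollary \ref{general} also applies to such ultrapowers of $c_0$ and of the Gurari\u{\i} space. Among all these examples, $\ell_\infty/c_0$ is universal.

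\begin{mycor}
\textnormal{[CH].} A metric space of density at most $\cont$ is an absolute Lipschitz retract if and only if it is isometric to a Lipschitz retract of $\ell_\infty/c_0$.
\end{mycor}

\begin{proof}
Such a space embeds isometrically into a Banach space $E$ of density at most $\w_1$. The dual ball of $E$ is a continuous image of $\wstar$ by Parovi\v{c}enko's theorem \cite{Par}, so $E$ embeds isometrically into $C(\wstar)$. This gives one implication. The other follows from Corollary \ref{mainCH} and fact (1) of Section \ref{sec2}.
\end{proof}

Part (b) of the theorem needs no cardinal arithmetic. It shows that a failure of the conjecture for an $F$-space can never be witnessed by $\aleph_1$ points.

\begin{mycor}
Let $K$ be a compact $F$-space and $M$ a metric space of density at most $\aleph_1$. Every $1$-Lipschitz map from a subset of $M$ into $C(K)$ has a $13$-Lipschitz extension to $M$. \qed
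\end{mycor}

We turn to the proof. A point $z\in M$ determines the ball system $\{(f(a),d(z,a)):a\in A\}$, but this system is too large for the Cut Lemma. We therefore well-order a dense subset of $A$, and enlarge the radius at $a$ to the extent that the predecessors of $a$ already approximate $z$ well. This makes all balls beyond some initial segment redundant.

\begin{proof}[Proof of Theorem \ref{extension}]
In both cases $A$ has a dense subset $\{a_\beta:\beta<\kappa\}$, listed with repetitions if necessary. For $z\in M$ and $0<\beta<\kappa$ put
$$e(z)=d(z,A),\qquad e_\beta(z)=\inf_{\gamma<\beta}d(z,a_\gamma).$$
Define
$$p_0(z)=0,\qquad p_\beta(z)=4\max\{0,\;2e(z)-e_\beta(z)\},\qquad r_\beta(z)=d(z,a_\beta)+p_\beta(z).$$
Since $f$ is $1$-Lipschitz and $r_\beta(z)\ge d(z,a_\beta)$, the pairs $(f(a_\beta),r_\beta(z))$ for $\beta<\kappa$ form a ball system in $X$. Let $k_z$ be its profile.

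\begin{myclm}
\label{c1}
$\norm{k_z-k_{z'}}\le 13\,d(z,z')$ for all $z,z'\in M$.
\end{myclm}

The functions $e$ and $e_\beta$ are $1$-Lipschitz. So every $p_\beta$ is $12$-Lipschitz and every $r_\beta$ is $13$-Lipschitz. Taking infima proves the claim.

\begin{myclm}
\label{c2}
For every $z\in M$ there is $\delta<\kappa$ such that $k_z$ is the profile of the subsystem $\{(f(a_\beta),r_\beta(z)):\beta<\delta\}$.
\end{myclm}

As $\kappa$ has uncountable cofinality, there is $0<\delta<\kappa$ with $e_\delta(z)=e(z)$. For all $\beta\ge\delta$ we then have $p_\beta(z)=4e(z)$.

Let $\varepsilon>0$, and let $\gamma$ be least with $d(z,a_\gamma)<2e(z)+\varepsilon$. Then $\gamma<\delta$. By minimality, either $\gamma=0$ or $e_\gamma(z)\ge2e(z)$, so $p_\gamma(z)=0$. For $x\in X$ and $\beta\ge\delta$ it follows that
\begin{align*}
d(x,f(a_\gamma))+r_\gamma(z)
&\le d(x,f(a_\beta))+d(a_\beta,a_\gamma)+d(z,a_\gamma)\\
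&\le d(x,f(a_\beta))+d(z,a_\beta)+2d(z,a_\gamma)\\
&\le d(x,f(a_\beta))+d(z,a_\beta)+4e(z)+2\varepsilon\\
&= d(x,f(a_\beta))+r_\beta(z)+2\varepsilon .
\end{align*}
Since $\varepsilon$ was arbitrary, the indices $\beta\ge\delta$ do not affect the infimum defining $k_z(x)$. This proves Claim \ref{c2}.

\begin{myclm}
\label{c3}
$\mathcal K=\{k_z:z\in M\}$ is a family of small profiles of density at most $\kappa$.
\end{myclm}

The profiles are small by Claim \ref{c2}. In case (b), the bound on the density follows from Claim \ref{c1}. In case (a), Claim \ref{c2} shows that each $k_z$ is determined by a sequence of reals of length less than $\kappa$. As $\cont\le\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ such sequences.

Now let $\cut\colon\mathcal K\to X$ be given by the Cut Lemma, and put $F(z)=\cut(k_z)$. By Claim \ref{c1}, $F$ is $13$-Lipschitz. If $z\in A$, then $e(z)=0$, so every $p_\beta(z)$ vanishes and
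$$d(F(z),f(z))\le k_z(f(z))\le\inf_{\beta<\kappa}2d(z,a_\beta)=0.$$
Hence $F$ extends $f$.
\end{proof}

\section{\bf $F$-spaces without CH}
\label{sec5}

The recursion in the Cut Lemma can only handle $\aleph_1$ profiles when $K$ is an $F$-space. In this section we show that this limitation is real.

\begin{mythm}
\label{equivalence}
CH is equivalent to the assertion that $C(K)$ is an absolute Lipschitz retract for every compact $F$-space $K$ of weight at most $\cont$.
\end{mythm}

The three lemmas leading to the proof will be used again for $\wstar$. Let $D$ be the set of non-empty finite subsets of $\w_2$. For $v,w\in D$ and $\alpha<\w_2$ put
$$y_\alpha(v)=\frac{|v\setminus\alpha|}{|v|},\qquad \varrho(v,w)=\sup_{\alpha<\w_2}|y_\alpha(v)-y_\alpha(w)|.$$
Then $\varrho$ satisfies the triangle inequality, and each $y_\alpha$ is $1$-Lipschitz with respect to $\varrho$. Two $n$-element sets $v=\{\xi_1,\dots,\xi_n\}$ and $w=\{\eta_1,\dots,\eta_n\}$ are \emph{interlaced} if $\xi_1<\eta_1<\xi_2<\dots<\xi_n<\eta_n$. In this case $\varrho(v,w)\le1/n$.

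Let $I=\{1,2,3,\dots\}\times D$. We say that $(m,u)\in I$ \emph{lives on} a set $S\subset\w_2$ if $u\subset S$. A function $x$ from a subset of $I$ to $[0,1]$ is \emph{admissible} if
$$|x(m,v)-x(m,w)|\le\varrho(v,w)+1/m$$
whenever both values are defined.

The first lemma says that $(*)$ allows us to remove the additive error $1/m$ at small distances.

\begin{mylem}
\label{smoothing}
Let $K$ be a compact space with property $(*)$. Let $h_{m,v}\colon K\to[0,1]$, for $(m,v)\in I$, be continuous functions with $\norm{h_{m,v}-h_{m,w}}\le\varrho(v,w)+1/m$. Then there are $m,n\ge1$ and $F_v\in C(K)$, for $v\in[\w_2]^n$, such that
$$\norm{F_v-h_{m,v}}<\tfrac14\ \text{ for all }v,\qquad \norm{F_v-F_w}<\tfrac1{5m}\ \text{ for all interlaced }v,w.$$
\end{mylem}

\begin{proof}
Let $R$ witness $(*)$. Choose $m$ so that $\norm{a-b}\le1/m$ implies $\norm{R(a)-R(b)}<1/4$. Then choose $n$ so that $\norm{a-b}\le1/n$ implies $\norm{R(a)-R(b)}<1/(5m)$. Define $\psi_v\colon K\to[0,1]$ by the pointwise infimum
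$$\psi_v=\inf_{w\in D}\bigl(h_{m,w}+\varrho(v,w)\bigr).$$
We have $h_{m,v}-1/m\le\psi_v\le h_{m,v}$ and $\norm{\psi_v-\psi_w}\le\varrho(v,w)$. Since $R$ fixes $h_{m,v}$, the functions $F_v=R(\psi_v)$ are as required.
\end{proof}

Next we find interlaced sets whose prescribed supports overlap only far below them.

\begin{mylem}
\label{pressing}
Let $n\ge1$, and let $S_v\subset\w_2$ be countable for each $v\in[\w_2]^n$. Then there are $\alpha<\w_2$ and interlaced $v,w\in[\w_2\setminus\alpha]^n$ such that $S_v\cap S_w\subset\alpha$.
\end{mylem}

\begin{proof}
Let $W$ be the stationary set of ordinals below $\w_2$ of cofinality $\w_1$, and put $\xi_0=0$. To each increasing sequence $\sigma=(\xi_1,\dots,\xi_i)$ from $W$ with $0\le i\le n$ we attach ordinals $\gamma^\sigma_0,\dots,\gamma^\sigma_i<\w_2$ such that $\gamma^\sigma_k<\xi_{k+1}$ for $k<i$. The definition is by downward recursion on $i$.

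For $i=n$, identify $\sigma$ with its range and choose these ordinals so that
$$S_\sigma\subset\bigcup_{k\le n}[\xi_k,\gamma^\sigma_k).$$
This is possible because $S_\sigma$ is countable and $\xi_1,\dots,\xi_n$ and $\w_2$ have uncountable cofinality. For $i<n$ and $\xi\in W$ above $\xi_i$, the ordinals $\gamma_0^{\sigma^\frown\xi},\dots,\gamma_i^{\sigma^\frown\xi}$ all lie below $\xi$. By the Pressing Down Lemma, they do not depend on $\xi$ as $\xi$ ranges over some stationary set $E_\sigma\subset W$. Let $\gamma_0^\sigma,\dots,\gamma_i^\sigma$ be these constant values.

Put $\alpha=\gamma_0^\emptyset$. Choose $\xi_1<\eta_1<\dots<\xi_n<\eta_n$ in this order, with $\xi_{i+1}\in E_{(\xi_1,\dots,\xi_i)}$ and $\eta_{i+1}\in E_{(\eta_1,\dots,\eta_i)}$. Take each term larger than all ordinals $\gamma_k^\sigma$ attached to the initial segments $\sigma$ of the two sequences chosen so far, including the empty one. For $v=\{\xi_1,\dots,\xi_n\}$ and $w=\{\eta_1,\dots,\eta_n\}$ we get
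$$S_v\subset\alpha\cup\bigcup_{k=1}^n\bigl[\xi_k,\gamma_k^{(\xi_1,\dots,\xi_k)}\bigr),\qquad
S_w\subset\alpha\cup\bigcup_{k=1}^n\bigl[\eta_k,\gamma_k^{(\eta_1,\dots,\eta_k)}\bigr).$$
By construction, the $2n$ displayed intervals are pairwise disjoint.
\end{proof}

For such a pair, the values on the two supports can be raised alternately, in steps of size $1/m$.

\begin{mylem}
\label{steps}
Let $m\ge1$. Suppose that $v\in D$, that $v\subset S\setminus\alpha$, and that $S\cap S'\subset\alpha$, where $S,S'\subset\w_2$. Then there are admissible rational-valued functions $x_{s,t}$ on $I$, for $s,t\in\{0,\dots,m\}$ with $|s-t|\le1$, such that
\begin{enumerate}
\item[(i)] $x_{s,t}$ and $x_{s,s}$ agree at all indices living on $S$,
\item[(ii)] $x_{s,t}$ and $x_{t,t}$ agree at all indices living on $S'$, and
\item[(iii)] $x_{s,t}(m,v)=s/m$.
\end{enumerate}
\end{mylem}

\begin{proof}
Put $x_{s,t}(m',u)=0$ for $m'\ne m$, and
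$$x_{s,t}(m,u)=\begin{cases}\frac sm\,y_\alpha(u)&\text{if }u\subset S,\\[2pt] \frac tm\,y_\alpha(u)&\text{otherwise.}\end{cases}$$
This function is admissible because $y_\alpha$ is $1$-Lipschitz with values in $[0,1]$, and the two coefficients lie in $[0,1]$ and differ by at most $1/m$. Property (i) is clear. Property (ii) holds because $y_\alpha(u)=0$ whenever $u\subset S\cap S'$. Property (iii) holds because $y_\alpha(v)=1$.
\end{proof}

We shall use these functions to produce real numbers $a_0,\dots,a_m$ and $b_0,\dots,b_m$ with
\begin{equation}
\tag{$\dagger$}
\Bigl|a_s-\frac sm\Bigr|\le\frac14\quad\text{and}\quad|a_s-b_t|\le\frac1{5m}\qquad\text{whenever }|s-t|\le1.
\end{equation}
No such numbers exist. The second inequality gives $|a_{s+1}-a_s|\le2/(5m)$, and hence $a_m-a_0\le2/5$. The first gives $a_m-a_0\ge1/2$.

\begin{proof}[Proof of Theorem \ref{equivalence}]
One implication is Corollary \ref{mainCH}. For the other, assume $\cont\ge\aleph_2$. Let $Z\subset[0,1]^I$ be the compact set of all admissible functions on $I$, and let $K=(\w\times Z)^*$. This is a compact $F$-space. The elements of $C(K)$ are represented by the bounded sequences $(G_j)_{j<\w}$ in $C(Z)$, with norm $\limsup_j\norm{G_j}$. Hence $K$ has weight at most $\aleph_2^{\aleph_0}=\cont$. Let $h_{m,v}\in C(K)$ be represented by the constant sequence whose term is the coordinate function $x\mapsto x(m,v)$.

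Suppose that $K$ has property $(*)$. Take $m$, $n$ and $F_v$ from Lemma \ref{smoothing}, and represent $F_v$ by $(F_{v,j})_{j<\w}$. By the Stone-Weierstrass theorem, each $F_{v,j}$ depends on countably many coordinates. So there are countable sets $S_v\supset v$ such that every $F_{v,j}$ depends only on coordinates living on $S_v$.

Take $\alpha$, $v$ and $w$ from Lemma \ref{pressing}, and points $x_{s,t}\in Z$ from Lemma \ref{steps} with $S=S_v$ and $S'=S_w$. For large $j$ we have
$$|F_{v,j}(x)-x(m,v)|\le\tfrac14\quad\text{and}\quad|F_{v,j}(x)-F_{w,j}(x)|\le\tfrac1{5m}\qquad\text{for all }x\in Z.$$
Fix such a $j$. By (i), the number $a_s=F_{v,j}(x_{s,t})$ does not depend on $t$. By (ii), the number $b_t=F_{w,j}(x_{s,t})$ does not depend on $s$. Together with (iii) this yields $(\dagger)$, a contradiction.
\end{proof}

The assumption $\cont\ge\aleph_2$ was used only to bound the weight of $K$. Thus, under CH, the bound $\aleph_1$ on the weight in Corollary \ref{mainCH} cannot be raised to $\aleph_2$.

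\section{\bf The space $C(\wstar)$ in a forcing extension}
\label{sec6}

Theorem \ref{equivalence} says nothing about $\wstar$ itself, whose continuous functions come with no natural supports. We now add the functions $h_{m,v}$ generically and use the supports of names instead. This gives the second half of the main result.

\begin{mythm}
\label{mainforcing}
There is a ccc poset $\PP$ of size $\aleph_2$ which forces that $\wstar$ fails $(*)$. In the extension, $\ell_\infty/c_0$ is therefore not an absolute Lipschitz retract, and not a uniform retract of its bidual.
\end{mythm}

No assumption is made on the ground model. The poset adds $\aleph_2$ distinct reals, so by the usual count of names the new value of the continuum is the maximum of $\aleph_2$ and its old value. Combining this with Corollary \ref{mainCH}, we obtain the following.

\begin{mycor}
If ZFC is consistent, then it neither proves nor refutes that $\ell_\infty/c_0$ is an absolute Lipschitz retract. The same is true of the statements that $\ell_\infty/c_0$ is a Lipschitz retract, or a uniform retract, of its bidual. All three statements can fail with $\cont=\aleph_2$. \qed
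\end{mycor}

For the forcing notions used below we refer to \cite{Kunen}. A condition in $\PP$ is a triple $p=(A_p,\ell_p,h_p)$, where $A_p\subset I$ is finite, $\ell_p<\w$, and
$$h_p\colon A_p\times\ell_p\to\mathbb Q\cap[0,1].$$
We picture $h_p$ as a matrix with rows indexed by $A_p$. We put $q\le p$ if $A_q\supset A_p$, $\ell_q\ge\ell_p$, $h_q\supset h_p$, and for every $j$ with $\ell_p\le j<\ell_q$ the column $h_q(\cdot,j)$ is admissible when restricted to $A_p$.

Two conditions of the same length $\ell$ which agree on their common rows have their union as a common extension. By the $\Delta$-system lemma, $\PP$ is ccc. Any condition can be extended by a new row with arbitrary entries, or by a column of zeros. So a generic filter yields sequences $g_{m,v}\colon\w\to[0,1]$ for $(m,v)\in I$, and for all $m$, $v$ and $w$,
$$|g_{m,v}(j)-g_{m,w}(j)|\le\varrho(v,w)+1/m\qquad\text{for all but finitely many }j.$$
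The sequences $g_{1,v}$ are distinct by genericity, since admissibility places no restriction on their entries.

\begin{proof}[Proof of Theorem \ref{mainforcing}]
Suppose that $\wstar$ has property $(*)$ in some generic extension. Apply Lemma \ref{smoothing} there to the classes $h_{m,v}\in\ell_\infty/c_0=C(\wstar)$ of the sequences $g_{m,v}$. Every element of $\ell_\infty/c_0$ is represented by a sequence of rationals. Hence there are $p_0\in\PP$, integers $m,n\ge1$, and names $\dot F_v$ for sequences of rationals, where $v\in[\w_2]^n$, such that $p_0$ forces the following: for all interlaced $v$ and $w$, the inequalities
\begin{equation}
\tag{$\ddagger$}
|\dot F_v(j)-\dot g_{m,v}(j)|\le\frac14\qquad\text{and}\qquad|\dot F_v(j)-\dot F_w(j)|\le\frac1{5m}
\end{equation}
hold for all but finitely many $j$.

We now work in the ground model. For each $v$ and $j$ choose a maximal antichain $\mathcal A_{v,j}$ of conditions deciding $\dot F_v(j)$. These antichains are countable. So there are countable sets $S_v\supset v$ such that every row of every condition in $\bigcup_j\mathcal A_{v,j}$ lives on $S_v$. Take $\alpha$, $v$ and $w$ from Lemma \ref{pressing}, and functions $x_{s,t}$ from Lemma \ref{steps} with $S=S_v$ and $S'=S_w$.

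Choose $p\le p_0$ with $(m,v)\in A_p$ which forces $(\ddagger)$ for this pair $v,w$ and all $j\ge\ell_p$. From now on let $j=\ell_p$. For $q\le p$ with $\ell_q>j$, let $q[s,t]$ be the condition obtained from $q$ by replacing the entry $h_q(i,j)$ with $x_{s,t}(i)$ for every $i\in A_p$. Since $x_{s,t}$ is admissible, $q[s,t]\le p$.

\begin{myclm}
\label{c4}
There is $q\le p$ with $\ell_q>j$ such that every $q[s,t]$ extends a member of $\mathcal A_{v,j}$ and a member of $\mathcal A_{w,j}$.
\end{myclm}

Let $q\le p$ have length greater than $j$. The admissibility requirement for extensions of $q$ concerns only columns from $\ell_q$ onwards. Therefore $q'\le q$ implies $q'[s,t]\le q[s,t]$. Conversely, every $r\le q[s,t]$ equals $q'[s,t]$ for some $q'\le q$: restore the entries on $A_p\times\{j\}$ to their values in $q$. So for a given pair $(s,t)$ we can extend $q$ to some $q'$ such that $q'[s,t]$ extends members of both antichains, and this persists under further extensions. Treating the finitely many pairs in turn proves Claim \ref{c4}.

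Fix such a $q$. Let $a_s$ be the value of $\dot F_v(j)$ forced by $q[s,s]$, and let $b_t$ be the value of $\dot F_w(j)$ forced by $q[t,t]$.

\begin{myclm}
\label{c5}
The condition $q[s,t]$ forces $\dot F_v(j)=a_s$ and $\dot F_w(j)=b_t$.
\end{myclm}

Let $r$ be the member of $\mathcal A_{v,j}$ extended by $q[s,s]$. Whether a condition extends $r$ depends only on its length, its set of rows, and its entries in the rows from $A_r$. All rows of $r$ live on $S_v$. By Lemma \ref{steps}(i), the conditions $q[s,t]$ and $q[s,s]$ have the same entries in these rows. Hence $q[s,t]\le r$, which gives the first equality. The second follows in the same way from Lemma \ref{steps}(ii).

Finally, $q[s,t]$ forces $\dot g_{m,v}(j)=s/m$ by Lemma \ref{steps}(iii), and it forces $(\ddagger)$ because it extends $p$. By Claim \ref{c5}, the numbers $a_s$ and $b_t$ satisfy $(\dagger)$. This contradiction completes the proof.
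\end{proof}

\section{\bf Open Questions}
\label{sec7}

We have not determined the best constant in Corollary \ref{mainCH}. The proof of \cite[Theorem 1]{Candido} shows that it is at least $2$ for every compact space that is not extremally disconnected, so for $\wstar$ it lies between $2$ and $13$.

\begin{myquest}
Assume CH. Is $\ell_\infty/c_0$ a $2$-absolute Lipschitz retract?
\end{myquest}

Theorem \ref{equivalence} characterises CH in terms of a class of $F$-spaces, but the failure for $\wstar$ was obtained only in a specially built model.

\begin{myquest}
Is it consistent with the negation of CH that $\ell_\infty/c_0$ is an absolute Lipschitz retract? What happens in the Cohen model, and under the Proper Forcing Axiom?
\end{myquest}

The Cut Lemma depends on the intersection properties of balls. Ultrapowers of arbitrary Banach spaces lack these properties, although they are countably saturated.

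\begin{myquest}
Assume CH. Is every ultrapower of a separable Banach space along a free ultrafilter on $\w$ a Lipschitz retract of its bidual?
\end{myquest}

\end{document}
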